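\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\pv}{\mathrm{p.v.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Self-similar asymptotics with critical dissipation]{A short proof of
self-similar asymptotics for scalar conservation laws with critical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albritton and Beekie proved that bounded solutions of
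$\p_t u + \dv f(u) + \Lambda u = 0$ whose initial data have limits at infinity
approach self-similar solutions at the rates of the linear equation. We give a
short proof of their theorem. It rests on the pointwise estimate
$|u-\tilde u| \le C P_t * |u_0-\tilde u_0|$ for any two bounded entropy
solutions, where $P_t$ is the Poisson kernel. This estimate follows from two
maximum principle arguments with explicit barriers. No H\"older theory, Schauder
theory, or variable-coefficient fundamental solution is needed.
\end{abstract}

\maketitle

\section{Introduction}

In the critical Burgers equation $\p_t u + u\p_x u + \Lambda u = 0$, where
$\Lambda = (-\Delta)^{1/2}$, transport and dissipation are both of order one. A
step function therefore evolves into a function of $x/t$, and one expects this
solution to attract all others with the same limits at $\pm\infty$. Albritton and
Beekie~\cite{AB} confirmed this, with no restriction on the size or sign of the
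jump, for the whole class of equations
\begin{equation}\label{eq:main}
  \p_t u + \dv f(u) + \Lambda u = 0 \quad \text{in } \R^n\times(0,\infty),
\end{equation}
where $n\ge1$ and $f\in C^\infty(\R;\R^n)$. The purpose of this note is to give
an elementary proof of their result.

Let $u_0^{\sss}(x) = h(x/|x|)$ with $h\in L^\infty(S^{n-1})$, and let
$u_0 = u_0^{\sss}+v_0$. Assume that $|u_0|, |u_0^{\sss}|\le m$ and
\begin{equation}\label{eq:decay}
  \norm{v_0}_{L^\infty(\R^n\setminus B_R)}\to0 \quad\text{as } R\to\infty.
\end{equation}
Write $u$ and $u^{\sss}$ for the corresponding entropy solutions, whose
definition is recalled in Section~\ref{sec:prelim}. Uniqueness implies that
$u^{\sss}(\lambda x,\lambda t) = u^{\sss}(x,t)$ for every $\lambda>0$.

\begin{theorem}[Long-time behavior, {\cite[Theorem 1.1]{AB}}]\label{thm:main}
There is a constant $C = C(m,n,f)$ such that, if $1\le p\le q\le\infty$ and
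$v_0\in L^p(\R^n)$, then
\begin{equation}\label{eq:rates}
  \norm{u(\cdot,t)-u^{\sss}(\cdot,t)}_{L^q}
  \le C\,\kappa(t)\, t^{\frac nq-\frac np}\norm{v_0}_{L^p}
  \quad\text{for all } t>0.
\end{equation}
Here $\kappa\le1$ is a function depending on $v_0$ and $p$, and
$\kappa(t)\to0$ as $t\to\infty$ when $p>1$.
\end{theorem}

For $f=0$, this is a consequence of Young's inequality for the Poisson kernel
$P_t$. The next estimate reduces the general case to that one.

\begin{theorem}[Pointwise comparison]\label{thm:pointwise}
Let $u,\tilde u$ be entropy solutions of~\eqref{eq:main} with initial data
$|u_0|,|\tilde u_0|\le m$. Then
\begin{equation}\label{eq:pointwise}
  |u(x,t)-\tilde u(x,t)| \le C_0\,\big(P_t*|u_0-\tilde u_0|\big)(x)
  \quad\text{for all } x\in\R^n,\ t>0,
\end{equation}
where $C_0 = C_0(m,n,f)$ is given explicitly in~\eqref{eq:constants}.
\end{theorem}

We take two facts about~\eqref{eq:main} from the literature. One is the
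uniqueness of entropy solutions~\cite{Alibaud}, which the statement of
Theorem~\ref{thm:main} presupposes. The other is short-time existence for smooth
data, by the usual energy method. Both remain true without the dissipation, so
neither supplies any smoothing or decay.

\subsection*{Comparison with existing literature}\

\textit{Long-time behavior}.
For the Burgers equation with an increasing step and $p=1$,
Theorem~\ref{thm:main} is due to Alibaud, Imbert, and Karch~\cite{AIK}. Their
energy estimates use the monotonicity of $u^{\sss}$. The only proof of the general
case that we know is that of~\cite{AB}. It combines Alibaud's controlled speed of
propagation~\cite{Alibaud}, estimates in Wiener amalgam spaces, a $C^{2,\alpha}$
bound obtained from two regularity theorems of
Silvestre~\cite{SilHolder,SilDiff}, the parametrix bounds of Xie and
Zhang~\cite{XZ}, and a duality argument that justifies the representation
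formula. A variant due to H.~Dong~\cite[Remark 3.2]{AB} replaces the amalgam
spaces by a pointwise bound in terms of a maximal function, and keeps the other
ingredients. Dong's bound is the closest precursor of~\eqref{eq:pointwise}. Our
contribution is a proof that invokes none of these results. Pointwise comparisons
with the linear flow for dissipation of order $s\in(1,2)$ and integrable data were
proved by Jakubowski and Serafin~\cite{JS}. The additional one-dimensional results
of~\cite{AB}, on total variation and on the tails of $u^{\sss}$, are not treated
here.

\textit{Regularity theory}.
Our gradient bound uses the method of moduli of continuity, including its
reflection argument. The method is due to Kiselev, Nazarov, and
Volberg~\cite{KNV} and was applied to the Burgers equation by Kiselev, Nazarov,
and Shterenberg~\cite{KNS}. For time-dependent moduli, see~\cite{KNS,Kiselev}. We
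shorten the argument by replacing the piecewise modulus of~\cite{KNS} with an
exact steady state, and by working at a positive maximum in the manner of Ishii
and Lions~\cite{IL}. We also use the idea that the value of $\Lambda$ at a contact
point controls an integral of the gap. This idea is central to Silvestre's
H\"older estimate~\cite{SilHJ} and to the nonlinear maximum principle of
Constantin and Vicol~\cite{CV}.

\subsection*{Main idea}

As in~\cite{AB}, we view $v=u-\tilde u$ as a solution of the linear equation
\begin{equation}\label{eq:linear}
  \p_t v+\dv(gv)+\Lambda v=0,\qquad
  g=\int_0^1 f'\big(\lambda u+(1-\lambda)\tilde u\big)\,d\lambda .
\end{equation}
The drift $g$ is bounded. We then use two barriers.
\begin{enumerate}
\item \emph{A steady state}. The function $\omega=\arsinh$ satisfies
$\Lambda\omega=\frac2\pi\omega\omega'$ on the line. Comparing the increments of a
solution with $\omega(K|x-y|/t)$ gives $|\nabla u|\lesssim 1/t$, and hence
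$|\dv g|\lesssim1/t$.
\item \emph{The linear flow}. Let $H=P_t*|v_0|$. Since $g$ is bounded, Poisson
averages of $|v|$ at scales comparable to $t$ are at most a fixed multiple of $H$.
If $AH$ touches $v$ from above, then the equation forces one such average to be at
least half the corresponding average of $AH$. This bounds $A$.
\end{enumerate}
The bound on $\dv g$ is used only at the contact point, so it does not matter
that $1/t$ fails to be integrable at $t=0$.

\section{Preliminaries}\label{sec:prelim}

Fix $m>0$ and set
\begin{equation}\label{eq:constants}
\begin{gathered}
  L=\max_{[-m,m]}|f'|,\qquad M=1+\max_{[-m,m]}|f''|,\qquad K=4\cosh(2mM),\\
  N=2^{n+1}(nL+K),\qquad C_0=2(1+N)^{nL}.
\end{gathered}
\end{equation}

The operator $\Lambda$ and the kernel $P_t$ of $e^{-t\Lambda}$ are
\begin{equation}\label{eq:Lambda}
  \Lambda w(x)=c_n\,\pv\!\int_{\R^n}\frac{w(x)-w(y)}{|x-y|^{n+1}}\,dy,
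  \qquad P_t(x)=\frac{c_n t}{(t^2+|x|^2)^{\frac{n+1}2}},
\end{equation}
with the same constant $c_n$, and $c_1=1/\pi$. The integral defines
$\Lambda w(x)$ whenever $w$ is $C^2$ near $x$ and grows at most logarithmically.
On functions of $x_1$ alone, $\Lambda$ acts as the one-dimensional operator. We
have $\int P_t=1$ and $P_r*P_t=P_{t+r}$, and the formula for $P_t$ gives
\begin{equation}\label{eq:kernel}
  |\nabla P_t|\le\frac nt P_t,\qquad
  P_t(x)\le\frac{c_n t}{|x|^{n+1}},\qquad
  P_t\le2^nP_{t+r}\quad(0<r\le t).
\end{equation}
Write $\Lambda=\Lambda_{\le r}+\Lambda_{>r}$, according to whether $|x-y|\le r$
or $|x-y|>r$ in~\eqref{eq:Lambda}. If $\eta\in C^2(\R)$ is convex, then
$\eta(a)-\eta(b)\le\eta'(a)(a-b)$, which yields the C\'ordoba--C\'ordoba
inequalities~\cite{CC}
\begin{equation}\label{eq:convex}
  \Lambda\eta(w)\le\eta'(w)\Lambda w,\qquad
  \Lambda_{\le r}\eta(w)\le\eta'(w)\Lambda_{\le r}w .
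\end{equation}

A function $u\in L^\infty(\R^n\times(0,\infty))$ is an \emph{entropy solution}
with initial data $u_0$ if
\begin{multline}\label{eq:entropy}
  \int_0^\infty\!\!\int_{\R^n}\Big(\eta(u)\p_t\varphi+\psi(u)\cdot\nabla\varphi
  -\eta(u)\Lambda_{\le r}\varphi-\varphi\,\eta'(u)\Lambda_{>r}u\Big)\,dx\,dt\\
  +\int_{\R^n}\eta(u_0)\varphi(\cdot,0)\,dx\ge0
\end{multline}
for all $r>0$, all convex $\eta\in C^2(\R)$ with $\psi'=\eta'f'$, and all
$0\le\varphi\in C_c^\infty(\R^n\times[0,\infty))$. Alibaud~\cite{Alibaud} proved
that each $u_0\in L^\infty(\R^n)$ has exactly one entropy solution. We will see
that it has a representative which is continuous for $t>0$, and pointwise
statements refer to that representative.

We call $u$ a \emph{smooth solution} on $[0,T]$ if it solves~\eqref{eq:main} and
belongs to $C^1([0,T];H^k(\R^n))$ for every $k$. Such a solution has bounded
spatial derivatives and tends to zero as $|x|\to\infty$, uniformly on $[0,T]$. It
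satisfies
\begin{equation}\label{eq:max}
  |u|\le\norm{u_0}_{L^\infty}.
\end{equation}
Indeed, at a positive maximum of $\pm u-\varepsilon t$ with $t>0$, we would have
$\pm\p_tu\ge\varepsilon$, $\nabla u=0$, and $\pm\Lambda u\ge0$, contrary
to~\eqref{eq:main}.

\begin{lemma}[Local existence]\label{lem:local}
For each $u_0\in\bigcap_kH^k(\R^n)$, there are $T^*\in(0,\infty]$ and a solution
$u$ with initial data $u_0$ which is smooth on $[0,T]$ for all $T<T^*$. If
$T^*<\infty$, then $\norm{u(\cdot,t)}_{W^{1,\infty}}$ is unbounded as $t\to T^*$.
\end{lemma}

\begin{proof}
This is the energy method for quasilinear hyperbolic
equations~\cite[Chapter 16, \S1]{Taylor}. The extra term is harmless because
$\int\p^\alpha u\,\Lambda\p^\alpha u\ge0$. Thus Moser's commutator and composition
inequalities give
\[
  \frac d{dt}\norm{u}_{H^k}^2
  \le C\big(k,\norm{u}_{L^\infty}\big)\norm{\nabla u}_{L^\infty}\norm{u}_{H^k}^2,
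\]
both for smooth solutions and for the ODEs obtained by projecting~\eqref{eq:main}
onto a ball of frequencies. One fixed $k>n/2+1$ gives a time of existence for
these ODEs that depends only on $\norm{u_0}_{H^k}$. Gr\"onwall's inequality
bounds all higher norms on the same interval, and compactness gives a smooth
solution. By the same estimate, this solution can be continued as long as its
$W^{1,\infty}$ norm is bounded.
\end{proof}

We now turn to the first barrier.

\begin{lemma}[An explicit barrier]\label{lem:barrier}
Let $\omega(\xi)=\arsinh\xi$, and let $\omega_\sigma=\omega+\sigma\sgn$ for
$\sigma\ge0$. Then, in one dimension,
\begin{equation}\label{eq:barrier}
  \Lambda\omega_\sigma(\xi)\ge\frac2\pi\,\omega_\sigma(\xi)\,\omega'(\xi)
  \quad\text{for all }\xi>0 .
\end{equation}
\end{lemma}

\begin{proof}
Integrate by parts in~\eqref{eq:Lambda} and substitute $\xi=\sinh a$,
$\zeta=\sinh b$:
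\[
  \pi\Lambda\omega(\xi)
  =\pv\!\int_\R\frac{\omega'(\zeta)\,d\zeta}{\xi-\zeta}
  =\pv\!\int_\R\frac{db}{\sinh a-\sinh b}
  =\frac1{\cosh a}
  \left[\log\left|\frac{\cosh\frac{a+b}2}{\sinh\frac{a-b}2}\right|\,
  \right]_{b=-\infty}^{b=\infty}.
\]
The right side equals $2a/\cosh a=2\omega(\xi)\omega'(\xi)$. Moreover,
\[
  \pi\Lambda\sgn(\xi)=\int_{-\infty}^0\frac{2\,d\zeta}{(\xi-\zeta)^2}
  =\frac2\xi\ge\frac{2}{\sqrt{1+\xi^2}}=2\omega'(\xi).\qedhere
\]
\end{proof}

\begin{proposition}[Gradient bound]\label{prop:gradient}
If $u$ is a smooth solution on $[0,T]$ and $|u_0|\le m$, then
\begin{equation}\label{eq:gradient}
  M\norm{\nabla u(\cdot,t)}_{L^\infty}\le K/t\quad\text{for }0<t\le T.
\end{equation}
Consequently, $T^*=\infty$ in Lemma~\ref{lem:local}.
\end{proposition}

\begin{proof}
Let $\theta=Mu$ and $b=f'(u)$, so that
$\p_t\theta+b\cdot\nabla\theta+\Lambda\theta=0$. By~\eqref{eq:max}, we have
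$|\theta|\le mM$ and $|b(x,t)-b(y,t)|\le|\theta(x,t)-\theta(y,t)|$. Since
$\omega(\xi)\le\xi$ for $\xi\ge0$, it suffices to show that
\[
  \Phi(x,y,t)=\theta(x,t)-\theta(y,t)-\omega\big(K|x-y|/t\big)
\]
is nonpositive on $\R^n\times\R^n\times(0,T]$. Suppose instead that
$\sigma=\sup\Phi>0$.

\textit{Step 1. The equation at a maximum}.
On the set $\{\Phi\ge\sigma/2\}$ we have
\[
  \theta(x,t)-\theta(y,t)\ge\sigma/2,\qquad \omega\big(K|x-y|/t\big)\le2mM.
\]
The second inequality gives $|x-y|\le t$. The first keeps $|x-y|$, and hence $t$,
away from zero, because $\nabla\theta$ is bounded. It also keeps $x$ and $y$
bounded, because $\theta$ decays at infinity. The supremum is therefore attained
at some $(x,y,t)$ with $x\ne y$ and $t>0$. We suppress $t$ from the arguments and
put $\xi=K|x-y|/t$. At the maximum,
\begin{gather*}
  \theta(x)-\theta(y)=\omega_\sigma(\xi),\qquad
  \p_t\theta(x)-\p_t\theta(y)\ge-\frac\xi t\,\omega'(\xi),\\
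  \nabla\theta(x)=\nabla\theta(y)=\frac Kt\,\omega'(\xi)\frac{x-y}{|x-y|}.
\end{gather*}
Subtracting the equations at $x$ and $y$, we obtain
\begin{equation}\label{eq:upper}
  \Lambda\theta(x)-\Lambda\theta(y)
  \le\frac{\omega'(\xi)}t\big(\xi+K\omega_\sigma(\xi)\big).
\end{equation}

\textit{Step 2. Reflection}.
Translate and rotate the coordinates so that $x=-y$ lies on the positive first
axis. Let $z^*$ be the reflection of $z$ in $\{z_1=0\}$, and define
\[
  W(z)=\theta(z)-\theta(z^*)-\omega_\sigma(2Kz_1/t).
\]
Then $W(z^*)=-W(z)$. For $z_1>0$ we have $W(z)=\Phi(z,z^*,t)-\sigma\le0$, with
equality at $z=x$. Since $|x-z|\le|x-z^*|$ in this half-space,
\[
  \Lambda W(x)=-c_n\int_{\{z_1>0\}}W(z)
  \left(\frac1{|x-z|^{n+1}}-\frac1{|x-z^*|^{n+1}}\right)dz\ge0 .
\]
The integral converges absolutely because $W$ vanishes to second order at $x$. By
the definition of $W$ and Lemma~\ref{lem:barrier},
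\begin{equation}\label{eq:lower}
  \Lambda\theta(x)-\Lambda\theta(y)\ge\frac{2K}t\,\Lambda\omega_\sigma(\xi)
  \ge\frac{\omega'(\xi)}t\cdot\frac4\pi K\omega_\sigma(\xi).
\end{equation}
Now compare~\eqref{eq:upper} with~\eqref{eq:lower}. Using $\sinh a\le a\cosh a$
for $a=\omega(\xi)\le2mM$, we find
\[
  \Big(\frac4\pi-1\Big)K\omega_\sigma(\xi)\le\xi
  \le\omega(\xi)\cosh(2mM)\le\frac14K\omega_\sigma(\xi).
\]
This is impossible, since $4/\pi>5/4$. Thus~\eqref{eq:gradient} holds. Together
with~\eqref{eq:max}, it rules out $T^*<\infty$.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
In Steps 1 and 2, we assume that $u$ and $\tilde u$ are smooth solutions on
$[0,T]$. Their difference $v$ solves~\eqref{eq:linear} with initial data
$v_0=u_0-\tilde u_0$, and $\nabla g$ is bounded on $\R^n\times[0,T]$.
By~\eqref{eq:max} and Proposition~\ref{prop:gradient},
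\begin{equation}\label{eq:g}
  |g|\le L,\qquad|\dv g|\le K/t .
\end{equation}

\textit{Step 1. Poisson averages}.
We claim that, for $0<t\le T$ and $r>0$,
\begin{equation}\label{eq:average}
  P_r*|v(\cdot,t)|\le(1+t/r)^{nL}\,P_{t+r}*|v_0| .
\end{equation}
This weighted $L^1$ estimate plays the part of Alibaud's controlled speed of
propagation. Let $\eta(a)=\sqrt{a^2+\delta^2}$ with $\delta>0$.
By~\eqref{eq:linear} and~\eqref{eq:convex},
\[
  \p_t\eta(v)+\dv\big(g\,\eta(v)\big)+\Lambda\eta(v)
  \le\big(\eta(v)-v\eta'(v)\big)\dv g\le\delta\norm{\dv g}_{L^\infty}.
\]
Fix $x$ and test against $\phi(y,s)=P_{t+r-s}(x-y)$ for $0\le s\le t$. The
nonlocal terms cancel because $\p_s\phi=\Lambda\phi$. Hence
$I(s)=\int\eta(v(y,s))\phi(y,s)\,dy$ satisfies
\[
  I'(s)\le\int\eta(v)\,g\cdot\nabla\phi\,dy+\delta\norm{\dv g}_{L^\infty}
  \le\frac{nL}{t+r-s}\,I(s)+\delta\norm{\dv g}_{L^\infty},
\]
by the first inequality in~\eqref{eq:kernel}. Apply Gr\"onwall's inequality and
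let $\delta\to0$ to obtain~\eqref{eq:average}.

\textit{Step 2. Touching from above}.
Fix $\varepsilon>0$ and set
\[
  H(\cdot,t)=\varepsilon+P_t*|v_0|,\qquad
  A=\sup_{\R^n\times[0,T]}\frac{|v|}H .
\]
The function $H$ is continuous up to $t=0$, where it equals $\varepsilon+|v_0|$.
For $t>0$ it is smooth, with $\p_tH+\Lambda H=0$ and $|\nabla H|\le nH/t$. We show
that $A\le C_0$, and we may suppose that $A>1$. Since $v$ decays at infinity and
$H\ge\varepsilon$, the supremum is attained at some $(x,t)$, necessarily with
$t>0$. After exchanging $u$ and $\tilde u$ if needed, $v(x,t)=AH(x,t)$.

The gap $w=AH-v$ is nonnegative and solves $\p_tw+\Lambda w=\dv(gv)$. It vanishes
at $(x,t)$, so $\p_tw\le0$ and $\nabla v=A\nabla H$ there. By~\eqref{eq:g},
\[
  -\Lambda w(x,t)\le|\dv(gv)(x,t)|\le\frac{nL+K}t\,AH(x,t).
\]
Take $r=t/N\le t$. The last two inequalities in~\eqref{eq:kernel} and the
definition of $N$ give
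\begin{align*}
  \big(P_r*w(\cdot,t)\big)(x)
  &\le r\,c_n\int_{\R^n}\frac{w(y,t)}{|x-y|^{n+1}}\,dy=-r\Lambda w(x,t)\\
  &\le2^{-n-1}AH(x,t)\le\frac A2H(x,t+r).
\end{align*}
On the other hand, $P_r*H(\cdot,t)=H(\cdot,t+r)$, so~\eqref{eq:average} gives
\[
  \big(P_r*w(\cdot,t)\big)(x)\ge\big(A-(1+N)^{nL}\big)H(x,t+r).
\]
Therefore $A\le2(1+N)^{nL}=C_0$. Letting $\varepsilon\to0$
proves~\eqref{eq:pointwise} for smooth solutions.

\textit{Step 3. Bounded initial data}.
Given $|u_0|\le m$, choose $u_0^j\in C_c^\infty(\R^n)$ with $|u_0^j|\le m$ and
$u_0^j\to u_0$ almost everywhere. Lemma~\ref{lem:local} and
Proposition~\ref{prop:gradient} provide global smooth solutions $u^j$ with these
data. By Step 2,
\[
  |u^j(\cdot,t)-u^k(\cdot,t)|\le C_0\,P_t*|u_0^j-u_0^k| .
\]
By dominated convergence, the right side tends to zero as $j,k\to\infty$, locally
uniformly in $\R^n\times(0,\infty)$. Thus $u^j$ converges to a continuous function
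bounded by $m$.

Each $u^j$ satisfies~\eqref{eq:entropy}: multiply~\eqref{eq:main} by
$\eta'(u^j)\varphi$, use~\eqref{eq:convex} for $\Lambda_{\le r}$, and integrate by
parts. Since $\Lambda_{>r}$ has an integrable kernel, \eqref{eq:entropy} passes to
the limit by dominated convergence. By uniqueness, the limit is the entropy
solution $u$. Approximate $\tilde u$ in the same way, and let $j\to\infty$ in the
estimate~\eqref{eq:pointwise} for $u^j$ and $\tilde u^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:pointwise} gives
$|u(\cdot,t)-u^{\sss}(\cdot,t)|\le C_0P_t*|v_0|$. Since $\norm{P_t}_{L^1}=1$ and
$\norm{P_t}_{L^\infty}=c_nt^{-n}$, Young's inequality yields
\begin{equation}\label{eq:young}
  \norm{P_t*w}_{L^q}\le(c_nt^{-n})^{\frac1p-\frac1q}\norm{w}_{L^p},
  \qquad1\le p\le q\le\infty .
\end{equation}
This proves~\eqref{eq:rates} with $\kappa=1$.

For $p>1$, split $|v_0|$ into its parts inside and outside $B_{\sqrt t}$.
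Apply~\eqref{eq:young} to the outer part with exponents $(p,q)$. Apply it to the
inner part with exponents $(1,q)$, and use
$\norm{v_0}_{L^1(B_{\sqrt t})}\le|B_{\sqrt t}|^{1-1/p}\norm{v_0}_{L^p}$. The result
is
\[
  t^{\frac np-\frac nq}\norm{u(\cdot,t)-u^{\sss}(\cdot,t)}_{L^q}
  \le C\Big(t^{-\frac n2(1-\frac1p)}\norm{v_0}_{L^p}
  +\norm{v_0}_{L^p(\R^n\setminus B_{\sqrt t})}\Big),
\]
with $C=C(m,n,f)$. The first term tends to zero as $t\to\infty$. So does the
second, by dominated convergence if $p<\infty$ and by~\eqref{eq:decay} if
$p=\infty$.
\end{proof}

\begin{remark}[Necessity of a gradient bound]
Any proof of Theorem~\ref{thm:pointwise} must establish an estimate
like~\eqref{eq:gradient}, at least implicitly. If $u$ solves the critical Burgers
equation, then so does $u(x-\varepsilon t,t)+\varepsilon$.
Applying~\eqref{eq:pointwise} to this pair, with $m+1$ in place of $m$, and
letting $\varepsilon\to0$ gives $t\norm{\p_xu(\cdot,t)}_{L^\infty}\le C_0+1$.
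\end{remark}

\end{document}
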